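\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\ox}{\otimes}
\newcommand{\bk}{\mathbf k}

\begin{document}
\title{Large Deviation Analysis for the Quantum Reverse Shannon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the entanglement-assisted simulation of an arbitrary quantum channel, with error measured by the sandwiched R\'enyi divergence of order $\alpha\in[\frac12,\infty]$. We determine the R\'enyi simulation rate and the strong converse exponent for all these orders. Both are given by the formulas that Li, Li and Yu found for classical channels. Their formula for the reliability function, however, does not extend. We construct measurement channels whose reliability function is finite at rates above the max-information, where that formula is infinite. This disproves the conjecture of Oufkir, Yao and Berta that quantum channel simulation has no critical rate. In the other direction, twice the max-information suffices for super-exponentially small error, for every channel.
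\end{abstract}

\section{Introduction}

The quantum reverse Shannon theorem~\cite{BDHSW,BCR} says that, given free entanglement, a quantum channel $\W$ can be simulated by classical communication at any rate above its mutual information $I(\W)$, and at no smaller rate. A large deviation analysis asks how the error behaves on the two sides of this threshold.

For classical channels the answer is complete. Li, Li and Yu~\cite{LLY} measured the error by the R\'enyi divergence of any order, and found the minimum rate, the reliability function and the strong converse exponent. The exponents in total variation are in~\cite{OCCB}. For classical-quantum channels, Oufkir, Yao and Berta~\cite{OYB} found both exponents in purified distance, which corresponds to order $\frac12$. For general quantum channels, Li and Yao~\cite{LY} proved, in our normalization, that the reliability function at rate $r$ satisfies
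\begin{equation}\label{eq:LY}
\max_{1\le\beta\le2}(\beta-1)\big(r-I_\beta(\W)\big)\le E_{\rm rf}^{(1/2)}(\W,r)\le\sup_{\beta\ge1}(\beta-1)\big(r-I_\beta(\W)\big).
\end{equation}
The two bounds agree below a critical rate. The upper bound is attained at all rates for classical and classical-quantum channels, and it was conjectured in~\cite{OYB} that no critical rate is needed in general. The quantum extension is also posed as a question in~\cite{LLY}. More recent works determine strong converse exponents for fixed quantum sources~\cite{BY,BCRT} and the exponents of the convex-split construction~\cite{CGLQ}. They do not address optimal simulation of a channel on its worst input.

In this paper we treat arbitrary quantum channels and all orders $\alpha\in[\frac12,\infty]$, the range in which the sandwiched divergence obeys data processing. We obtain the following.
\begin{enumerate}
\item We determine the R\'enyi simulation rate and the strong converse exponent. To our knowledge, the latter was unknown for general channels even in purified distance.
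\item We disprove the conjecture of~\cite{OYB}. For suitable measurement channels, the reliability function grows at most linearly on a long interval above $I_\infty(\W)$, where the upper bound in Eq.~\eqref{eq:LY} is infinite.
\item We give two one-shot schemes that take the place of rejection sampling, which cannot handle a reference system~\cite{OFB}. One of them reaches error $\epsilon$ with $2I_\infty(\W)+\log\log\frac1\epsilon+O(1)$ bits, in any dimension.
\end{enumerate}

Several ingredients are borrowed. Our schemes start from port selection, as in port-based teleportation~\cite{IH} and convex splitting~\cite{ADJ}. The norm estimates in free products follow the method of Voiculescu and Junge~\cite{Voi,Jun}. For the strong converse exponent we use pinching and post-selection~\cite{HT,CKR}, a potential argument in the spirit of Blackwell~\cite{Bla}, and the additivity theorem of Li and Xu~\cite{LX}.

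Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:rf} treats the reliability function and Section~\ref{sec:sc} the strong converse exponent. Section~\ref{sec:con} lists what remains open. The simulation rate is derived in Appendix~\ref{app:rate}.

\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Basic Notation}

Quantum systems are finite-dimensional, $\log$ has base $2$, and $|x|^+=\max\{x,0\}$. The operator norm is $\|\cdot\|$, the Schatten norms are $\|\cdot\|_p$, and $F(\rho,\tau)=\|\rho^{1/2}\tau^{1/2}\|_1$. Identity factors are often omitted.

A \emph{subchannel} $\V:A\to B$ is a completely positive trace-nonincreasing map. Its Choi operator is $J_\V=\sum_{i,j}|i\rangle\langle j|_R\ox\V(|i\rangle\langle j|)$, and $\N\succeq\V$ means $J_\N\ge J_\V$. For a state $\omega_A$, the output on a purification of $\omega$ is
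\[
\V[\omega]:=(\omega^T)_R^{1/2}\,J_\V\,(\omega^T)_R^{1/2}.
\]
We put
\[
\gamma(\V):=\min\{t:\ J_\V\le t\,1_R\ox\sigma_B\text{ for some state }\sigma_B\}.
\]
This quantity is submultiplicative under tensor products and is at most $|B|^2$.

An operator on $\mathcal H^{\ox n}$ is \emph{symmetric} if it commutes with all permutations. By Schur--Weyl duality, a decomposition of $\mathcal H^{\ox n}$ into irreducible representations of the symmetric group has at most $(n+1)^{d^2}$ terms, where $d=\dim\mathcal H$. So a symmetric state has at most this many distinct eigenvalues. Moreover, there is a full-rank symmetric state $\zeta$ such that $\omega\le(n+1)^{d^2}\zeta$ for all symmetric states $\omega$~\cite{HT}.

\subsection{R\'enyi Divergence and Information Measures}

The sandwiched R\'enyi divergence~\cite{MDSFT,WWY} of a state $\rho$ from $\tau\ge0$ is
\[
D_\alpha(\rho\|\tau):=\frac1{\alpha-1}\log Q_\alpha(\rho\|\tau),\qquad Q_\alpha(\rho\|\tau):=\Tr\big(\tau^{\frac{1-\alpha}{2\alpha}}\rho\,\tau^{\frac{1-\alpha}{2\alpha}}\big)^\alpha,
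\]
with the usual support conventions, and with limits at $\alpha=1,\infty$. Thus $D_{1/2}=-2\log F$. The R\'enyi information of a channel is
\[
I_\alpha(\W):=\max_{\omega}\min_{\sigma_B}D_\alpha\big(\W[\omega]\,\big\|\,\omega^T_R\ox\sigma_B\big).
\]
We have $I_1(\W)=I(\W)$ and $I_\infty(\W)=\log\gamma(\W)$. The properties that we need are listed in Lemma~\ref{lem:prop} in Appendix~\ref{app:misc}.

\section{Problem Statement and Main Results}\label{sec:main}

\subsection{Channel Simulation}

In a simulation with $M$ messages, Alice and Bob share an arbitrary state on $A'B'$. Alice measures $AA'$ and sends the outcome $m\in\{1,\dots,M\}$. Bob then applies a channel $\mathcal D_m:B'\to B$. Let $\A(M)$ be the closure of the set of channels $A\to B$ obtained in this way. It is convex, because shared randomness is free. Define
\[
D_\alpha(\W,\N):=\sup_\omega D_\alpha(\W[\omega]\|\N[\omega]),\qquad
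\mathsf D_\alpha(\W,c):=\inf_{\N\in\A(\lfloor2^c\rfloor)}D_\alpha(\W,\N).
\]
Taking the closure does not change the infimum. Indeed, let $\N_t\to\N$ and $\eta>0$. For large $t$, mixing $\N_t$ with the completely depolarizing channel with weight $\eta$ gives a simulation that is $\succeq(1-\eta)\N$.

Following~\cite{LLY}, the R\'enyi simulation rate $R^{(\alpha)}_{\rm RST}(\W)$ is the infimum of $\limsup c_n/n$ over all sequences with $\mathsf D_\alpha(\W^{\ox n},c_n)\to0$. The reliability function and the strong converse exponent are
\begin{align*}
E^{(\alpha)}_{\rm rf}(\W,r)&:=\sup\ \liminf_{n\to\infty}\frac{-1}n\log\mathsf D_\alpha(\W^{\ox n},c_n),\\
E^{(\alpha)}_{\rm sc}(\W,r)&:=\inf\ \limsup_{n\to\infty}\frac1n\mathsf D_\alpha(\W^{\ox n},c_n),
\end{align*}
where both optimizations are over sequences with $\limsup c_n/n\le r$.

\subsection{Main Results}

\begin{theorem}\label{thm:rate}
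For every quantum channel $\W$,
\[
R^{(\alpha)}_{\rm RST}(\W)=\begin{cases}I(\W),&\alpha\in[\frac12,1],\\ I_\alpha(\W),&\alpha\in(1,\infty].\end{cases}
\]
Moreover, $E^{(\alpha)}_{\rm rf}(\W,r)>0$ for every $r$ above this rate.
\end{theorem}

For classical channels the reliability function is infinite from $I_\infty(\W)$ onwards~\cite{CLMW,LLY}. The next theorem shows that quantum channels behave differently.

\begin{theorem}\label{thm:rf}
\begin{enumerate}[(i)]
\item For every quantum channel $\W$, every $\alpha\in[\frac12,\infty]$ and every $r\ge2I_\infty(\W)$, we have $E^{(\alpha)}_{\rm rf}(\W,r)=\infty$.
\item For every $\delta>0$ there is a channel $\W$ with classical output and $I_\infty(\W)\ge1/\delta$ such that
\begin{equation}\label{eq:counter}
E^{(\alpha)}_{\rm rf}(\W,r)\le7\big(r-I_\infty(\W)\big)+\delta
\end{equation}
for all $\alpha\in[\frac12,\infty]$ and all $r\in[I_\infty(\W),\,1.03\,I_\infty(\W)]$.
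\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sc}
For every quantum channel $\W$ and $r\ge0$,
\[
E^{(\alpha)}_{\rm sc}(\W,r)=\begin{cases}\displaystyle\sup_{\alpha\le\beta\le1}\frac{\alpha(1-\beta)}{\beta(1-\alpha)}\big(I_\beta(\W)-r\big),&\alpha\in[\frac12,1),\\[2mm] |I_\alpha(\W)-r|^+,&\alpha\in[1,\infty].\end{cases}
\]
\end{theorem}

Theorem~\ref{thm:rf}(ii) has three consequences. First, the upper bound in Eq.~\eqref{eq:LY} is infinite for $r>I_\infty(\W)$, so the conjecture of~\cite{OYB} is false. The lower bound there is at least $r-I_\infty(\W)$, so for these channels it is correct up to the factor $7$ and the term $\delta$. Second, non-signalling assistance allows exact simulation at rate $I_\infty(\W)$~\cite{DW,FWTB}. It therefore has a different reliability function from entanglement, in contrast to the classical-quantum case~\cite{OYB}. Third, it was asked in~\cite{LLY} why the $\infty$-R\'enyi simulation rate equals the rate of exact simulation. For the channels above the former is $I_\infty(\W)$ and the latter is at least $1.03\,I_\infty(\W)$, so the equality is special to classical channels in the sense that it fails in general.

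\section{Reliability Function}\label{sec:rf}

\subsection{Achievability Bound}\label{sec:ach}

All our achievability results rest on the following proposition.

\begin{proposition}\label{prop:one}
Let $\W$ be a channel and $\mu=\gamma(\W)+1$.
\begin{enumerate}[(i)]
\item For every $M$, some $\N\in\A(M)$ satisfies $\N\succeq(1+\sqrt{\mu/M})^{-2}\W$.
\item Let $L=\lceil2^{10}\mu^2\rceil$. For every $k$, some $\N\in\A(kL)$ satisfies $\N\succeq(1-2^{-k})\W$.
\end{enumerate}
\end{proposition}

Applying (ii) to $\W^{\ox n}$ with $k=n^2$ gives $D_\infty(\W^{\ox n},\N)\le-\log(1-2^{-n^2})$ at rate $2I_\infty(\W)$. This proves Theorem~\ref{thm:rf}(i).

We also record a version of (i) for subchannels. If $J_\V\le t\,1\ox\sigma$, adding $(1-\Tr_BJ_\V)\ox\sigma$ to $J_\V$ gives a channel with $\gamma\le t+1$. Since $(1+\sqrt3)^2<8$, we get
\begin{equation}\label{eq:sub}
\gamma(\V)\le2^xM\quad\Longrightarrow\quad\N\succeq2^{-|x|^+-3}\,\V\ \text{ for some }\N\in\A(M).
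\end{equation}

The proof of the proposition uses one standard fact. Suppose that the shared state is the canonical purification of $\sigma'_{B'}$, and that Alice measures the transpose of a POVM $\{\Lambda_m\}$ on $RB'$. Then the simulated channel has Choi operator
\begin{equation}\label{eq:steer}
\sum_m\mathcal D_m\big(\sigma'^{1/2}\Lambda_m\sigma'^{1/2}\big).
\end{equation}
If only $\sum_m\Lambda_m\le1$, we add the deficit to $\Lambda_1$, and Eq.~\eqref{eq:steer} becomes a lower bound.

\subsubsection{Reduction to a Measurement}
Choose $\sigma$ with $J_\W\le\gamma(\W)1\ox\sigma$, and restrict $B$ to its support. Then $G:=\sigma^{-1/2}J_\W\sigma^{-1/2}$ satisfies $0\le G\le\mu-1$ and $\Tr_B\sigma G=1_R$. Take $N$ ports $B_1,\dots,B_N$, and let $G_j$ be $G$ acting on $RB_j$. Put
\[
\bar G=\frac1N\sum_jG_j,\qquad f=\max\{\bar G,1\}^{-1/2},\qquad\hat G_j=fG_jf+|1-\bar G|^+.
\]
Then $0\le\hat G_j\le\mu$ and $\frac1N\sum_j\hat G_j=1$.

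Let $\Sigma=(\sigma^{1/2})^{\ox N}$. We have $\Tr\Sigma^2(G_i-1)(G_j-1)=0$ for $i\ne j$, so $\|(\bar G-1)\Sigma\|_2^2=O(1/N)$. Both $1-f$ and $|1-\bar G|^+$ are functions of $\bar G$ bounded by $|\bar G-1|$. H\"older's inequality therefore gives $\|\Sigma(\hat G_j-G_j)\Sigma\|_1=O(N^{-1/2})$. Writing $\Tr_{\ne j}$ for the trace over all ports except $B_j$, we obtain
\begin{equation}\label{eq:port}
\frac1N\sum_j\Tr_{\ne j}\Sigma\hat G_j\Sigma\longrightarrow J_\W\qquad(N\to\infty).
\end{equation}
It remains to tell Bob the outcome $j$ of the POVM $\{\hat G_j/N\}$.

\subsubsection{Free Sampling Procedure}
Let $\Gamma$ be the free product of $M$ copies $\Gamma_1,\dots,\Gamma_M$ of $\mathbb Z_N$. Let $\mathfrak A$ be the algebra of finite sums $\sum_gx_g\ox g$, where each $x_g$ is an operator on $RB^N$. It acts on $RB^N\ox\ell_2(\Gamma)$ by left translation, which defines norms and positivity. Let $\E x$ be the coefficient of the identity element in $x$. Let $e^m_1,\dots,e^m_N$ be the minimal projections of the group algebra of $\Gamma_m$, and put
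\[
H_m:=\sum_j\hat G_j\ox e^m_j.
\]
Then $0\le H_m\le\mu$, $\E(H_me^m_j)=\hat G_j/N$ and $\E H_m=1$.

\begin{lemma}\label{lem:transfer}
Fix $w_1,\dots,w_M\ge0$. Suppose that for every $N$ there are positive $\Lambda_m\in\mathfrak A$ with $\sum_m\Lambda_m\le1$ and $\E(\Lambda_me^m_j)=w_m\hat G_j/N$. Then some $\N\in\A(M)$ satisfies $\N\succeq(\sum_mw_m)\W$.
\end{lemma}
\begin{IEEEproof}
Fix $N$. Free products of finite groups are residually finite~\cite{Gru}. So there are finite quotients $\Gamma^{(t)}$ of $\Gamma$ in which each fixed $g\ne1$ is nontrivial for large $t$. Represent $\mathfrak A$ on $RB^N\ox\ell_2(\Gamma^{(t)})$. For each fixed element of $\mathfrak A$, the images are uniformly bounded, and their normalized partial trace equals $\E$ for large $t$. Hence spectral distributions converge, and the negative parts of the images of $\Lambda_m$ and of $1-\sum_m\Lambda_m$ tend to $0$ in normalized trace norm.

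Replace each image of $\Lambda_m$ by its positive part. Then conjugate by $\max\{Z,1\}^{-1/2}$, where $Z$ is the sum of these positive parts. This gives positive operators with sum at most $1$, and changes each by $o(1)$ in normalized trace norm.

Use these operators in Eq.~\eqref{eq:steer}, with $\sigma'$ the product of $\sigma^{\ox N}$ and the maximally mixed state on $\ell_2(\Gamma^{(t)})$. On message $m$, Bob measures $\{e^m_j\}_j$ and outputs the port $B_j$. As $t\to\infty$, the operator in Eq.~\eqref{eq:steer} tends to $\sum_mw_m$ times the left side of Eq.~\eqref{eq:port}. Let $N\to\infty$ and use compactness of $\A(M)$.
\end{IEEEproof}

For a set $\mathcal S$ of indices, let $q_{\mathcal S}$ project onto the reduced words whose first letter belongs to a factor indexed by $\mathcal S$. Write $q^\perp=1-q$. If $x\in\mathfrak A$ involves only factors indexed by $\mathcal S$, then
\begin{equation}\label{eq:ping}
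q_{\mathcal S}^\perp\,x\,q_{\mathcal S}^\perp=(\E x)\,q_{\mathcal S}^\perp.
\end{equation}
Let $H^\circ_m=H_m-1$, so that $\|H_m^\circ\|\le\mu$ and $\E(H^\circ_m)^2\le\mu$. By Eq.~\eqref{eq:ping},
\begin{equation}\label{eq:small}
\|H_m^{1/2}q_m^\perp\|\le1,\qquad H^\circ_mq_m^\perp=q_mH^\circ_mq_m^\perp,\qquad\|H^\circ_mq_m^\perp\|\le\sqrt\mu.
\end{equation}
The projections $q_m$ are mutually orthogonal. Inserting $1=q_m+q_m^\perp$, we obtain for sums over any $L$ distinct indices
\begin{gather}
\Big\|\sum_mH_m\Big\|^{1/2}\le\sqrt\mu+\sqrt L,\qquad\Big\|\sum_m(H^\circ_m)^2\Big\|^{1/2}\le\mu+\sqrt{L\mu},\label{eq:col}\\
\Big\|\sum_mH^\circ_m\Big\|\le\mu+2\sqrt{L\mu}.\label{eq:sum}
\end{gather}

\subsubsection{Simulation Schemes}
Part (i) of Proposition~\ref{prop:one} follows from Lemma~\ref{lem:transfer} and Eq.~\eqref{eq:col}, with $\Lambda_m=H_m/(\sqrt\mu+\sqrt M)^2$.

For part (ii) we use $k$ rounds of $L$ indices each. Every round cancels the normalization error left by the earlier ones. Let $Y\in\mathfrak A$ be self-adjoint with $\E Y=0$, and suppose that it involves only a set $\mathcal S$ of old indices. Let $m$ range over $L$ new indices. We claim that
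\begin{gather}
\E(H_mYH_me^m_j)=0,\qquad\|H_m^{1/2}YH_m^{1/2}\|\le2\sqrt\mu\,\|Y\|,\label{eq:fresh1}\\
\Big\|\frac1L\sum_mH_mYH_m-Y\Big\|\le\frac{10\mu}{\sqrt L}\|Y\|.\label{eq:fresh2}
\end{gather}
The first identity holds because $agb\ne1$ whenever $a,b\in\Gamma_m$ and $g\ne1$ is a word in the old factors. Next put $q=q_{\mathcal S}$, so that $q\le q_m^\perp$. Eq.~\eqref{eq:ping} gives $Y=qY+q^\perp Yq$, and the norm bound in Eq.~\eqref{eq:fresh1} follows from $\|H_m^{1/2}q\|\le1$. By Eq.~\eqref{eq:small}, the operators $H^\circ_mq$ have orthogonal ranges and norm at most $\sqrt\mu$. Since $L\ge\mu$, Eq.~\eqref{eq:col} shows that $\sum_mH^\circ_mqYH^\circ_m$ and $\sum_mH^\circ_mqYq^\perp H^\circ_m$ both have norm at most $2\mu\sqrt L\|Y\|$. Thus $\|\sum_mH^\circ_mYH^\circ_m\|\le4\mu\sqrt L\|Y\|$. By Eq.~\eqref{eq:sum}, the terms linear in $H^\circ_m$ contribute at most $6\sqrt{L\mu}\|Y\|$. This proves Eq.~\eqref{eq:fresh2}.

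Set $Y_0=0$. For the indices $m$ of round $t$, define
\begin{align*}
\Lambda_m&:=\frac1L\big(2^{-t}H_m-H_mY_{t-1}H_m\big),\\
Y_t&:=Y_{t-1}-\frac1L\sum_mH_mY_{t-1}H_m+\frac{2^{-t}}L\sum_mH^\circ_m.
\end{align*}
We show by induction that $\E Y_t=0$ and $\|Y_t\|\le2^{-t}/(4\sqrt\mu)$. Assume this for $t-1$. Then Eq.~\eqref{eq:fresh1} gives $\Lambda_m\ge0$, $\E(\Lambda_me^m_j)=2^{-t}\hat G_j/(LN)$ and $\E Y_t=0$. Eqs.~\eqref{eq:sum} and~\eqref{eq:fresh2} give
\[
\|Y_t\|\le(5+3)\,2^{-t}\sqrt{\mu/L}\le2^{-t}/(4\sqrt\mu).
\]
The operators $\Lambda_m$ of all $k$ rounds sum to $1-2^{-k}+Y_k\le1$. Lemma~\ref{lem:transfer} now gives part (ii).\hfill$\blacksquare$

\subsection{Converse Bound}

The channels in Theorem~\ref{thm:rf}(ii) are built from almost free projections. For a large integer $s$, put
\[
\lambda=s^5,\qquad K=s^6,\qquad\eta=K/\lambda^2=s^{-4},\qquad\varepsilon=4s^{-1/2}.
\]
Let $d(\cdot,\cdot)$ be the Hamming distance. Let $\tr$ be the normalized trace, and $|X|_2^2=\tr X^\dagger X$.

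\begin{lemma}\label{lem:proj}
There are a dimension $D$ and projections $P_1,\dots,P_K$ of rank $D/\lambda$ on $R=\mathbb C^D$ with the following properties. Put $p_y=P_y-1/\lambda$, $S=\sum_yP_y$ and $\rho=S/\Tr S$. Then
\begin{equation}\label{eq:Pa}
\|S/s-1\|\le\varepsilon,\qquad\Tr\rho\,p_y\ge\frac1{2K},
\end{equation}
and for every $a$ and all complex coefficients,
\begin{align}
\Big|\sum_yc_yp_y\Big|_2^2&\le\frac2\lambda\sum_y|c_y|^2,\label{eq:Pb}\\
\Big|\sum_{y,b}c_{yb}P_ap_yP_b\Big|_2^2&\le\frac9\lambda\sum_{y,b}\eta^{d(a,y)+d(b,y)}|c_{yb}|^2.\label{eq:Pc}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:proj}. Eq.~\eqref{eq:Pc} is where noncommutativity enters. For $y\ne a$ it makes $P_ap_yP_a$ much smaller than it would be for independent commuting projections.

For strings, write $P_a=\bigotimes_iP_{a_i}$ and $p_y=\bigotimes_ip_{y_i}$. Eqs.~\eqref{eq:Pb} and~\eqref{eq:Pc} bound the norms of linear maps between Hilbert spaces, and such norms multiply under tensor products. They therefore hold for strings of length $n$, with constants $(2/\lambda)^n$ and $(9/\lambda)^n$, and with coefficients in any Hilbert space.

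\begin{proposition}\label{prop:cover}
The following holds for all large $s$ and all $n\ge1$. Let $\sigma$ be a state on a system $C$. Let $X_m\ge0$ be finitely many operators on $R^nC$ with $\sum_mX_m=\rho^{\ox n}\ox\sigma$. For each $m$, let $\{e^m_a\}_{a\in[K]^n}$ be mutually orthogonal projections on $C$, and put $\Pi_m=\sum_aP_a\ox e^m_a$. If
\[
W:=\sum_{m,a}\Tr\sigma e^m_a\le\lambda^{31n/30},
\]
then $\epsilon:=\sum_m\Tr X_m(1-\Pi_m)\ge\frac1{144}(16s)^{-n}$.
\end{proposition}
\begin{IEEEproof}
We construct an observable $T$ that has a large mean but almost vanishes on the range of every $\Pi_m$. Put $\theta=\lambda^{-n/25}$ and
\[
G_y=\sum_m\ \sum_{a:\,d(a,y)\le n/10}e^m_a,\qquad h_y=\theta(\theta+G_y)^{-1},\qquad T=\sum_yp_y\ox h_y.
\]
Then $0\le h_y\le1$, $h_y\ge1-G_y/\theta$ and $h_yG_yh_y\le\theta$. In particular,
\begin{equation}\label{eq:near}
\|h_ye^m_b\|^2\le\theta\quad\text{if }d(b,y)\le n/10.
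\end{equation}

\emph{Step 1: the mean of $T$.} A Hamming ball of radius $n/10$ has at most $2^nK^{n/10}$ points. Hence
\[
\frac1{\theta K^n}\sum_y\Tr\sigma G_y\le\frac{2^nK^{n/10}W}{\theta K^n}\le2^n\lambda^{-n/150}\le\frac12.
\]
By Eq.~\eqref{eq:Pa},
\begin{equation}\label{eq:mean}
\sum_m\Tr X_mT\ge(2K)^{-n}\sum_y\Tr\sigma h_y\ge2^{-n-1}.
\end{equation}

\emph{Step 2: the compressions of $T$.} Write $\Pi_mT\Pi_m=Z_m+Z_m^\dagger$, where
\[
Z_m=\sum_{a,y,b}\chi_{ayb}\,P_ap_yP_b\ox e^m_ah_ye^m_b.
\]
Here $\chi_{ayb}$ is $1$, $\frac12$ or $0$ according as $d(a,y)$ is larger than, equal to or smaller than $d(b,y)$. By Eq.~\eqref{eq:Pa}, $X_m\le(2/D)^n\,1\ox\sigma$. Terms of $Z_m$ with different $a$ have orthogonal ranges. So Eq.~\eqref{eq:Pc}, with coefficients $\chi_{ayb}e^m_ah_ye^m_b\sigma^{1/2}$, gives
\begin{align*}
\Tr X_mZ_m^\dagger Z_m&\le(18/\lambda)^n\sum_{a,y,b}\chi_{ayb}^2\,\eta^{d(a,y)+d(b,y)}\|e^m_ah_ye^m_b\sigma^{1/2}\|_2^2\\
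&\le(18/\lambda)^n\sum_b\Tr\sigma e^m_b\sum_y\eta^{2d(b,y)}\|h_ye^m_b\|^2.
\end{align*}
At most $\binom njK^j$ strings $y$ are at distance $j$ from $b$, and $K\eta^2=\lambda^{-2/5}$. For $j>n/10$ we have $(K\eta^2)^j\le\theta$, and for $j\le n/10$ we use Eq.~\eqref{eq:near}. The sum over $y$ is thus at most $2^n\theta$. Therefore
\[
\sum_m\Tr X_mZ_m^\dagger Z_m\le(36/\lambda)^n\theta W\le36^n\lambda^{-n/150}.
\]
Since $\sum_m\Tr X_m=1$, the Cauchy--Schwarz inequality yields, for large $s$,
\begin{equation}\label{eq:comp}
\Big|\sum_m\Tr X_m\Pi_mT\Pi_m\Big|\le2\cdot6^n\lambda^{-n/300}\le2^{-n-2}.
\end{equation}

\emph{Step 3: the remainder.} Eq.~\eqref{eq:Pb} gives $\Tr(\rho^{\ox n}\ox\sigma)T^2\le(4/\lambda)^nK^n=(4s)^n$. Also $|p_y|\le P_y+1/\lambda$ on each site, so $\|T\|\le\|\sum_y|p_y|\,\|\le(3s)^n$. We have
\[
T-\Pi_mT\Pi_m=\Pi_m^\perp T+T\Pi_m^\perp-\Pi_m^\perp T\Pi_m^\perp.
\]
Put $z=\epsilon(4s)^n$. By Cauchy--Schwarz, $|\sum_m\Tr X_m(T-\Pi_mT\Pi_m)|\le2\sqrt z+z$. Together with Eqs.~\eqref{eq:mean} and~\eqref{eq:comp}, this gives $2\sqrt z+z\ge2^{-n-2}$. Hence $z\ge4^{-n}/144$.
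\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rf}(ii)]
Let $N_y=S^{-1/2}P_yS^{-1/2}$, and let $\W$ be the measurement channel with $J_\W=\sum_yN_y\ox|y\rangle\langle y|$. Then $\gamma(\W)=\sum_y\|N_y\|$. This is at most $\lambda/(1-\varepsilon)$ by Eq.~\eqref{eq:Pa}. It is at least $\lambda$, because the $N_y$ have rank $D/\lambda$ and sum to $1$. So, for large $s$,
\[
\log\lambda\le I_\infty(\W)\le\log\lambda+2\varepsilon.
\]

Consider a simulation $\N$ of $\W^{\ox n}$ with $M\le2^{nr+o(n)}$ messages, on the input $(\rho^T)^{\ox n}$. The ideal output is proportional to $\sum_yP_y\ox|y\rangle\langle y|$. It passes the test given by this projection with certainty. If the simulated output fails the test with probability $\epsilon$, then data processing gives $D_\alpha(\W^{\ox n},\N)\ge-\log(1-\epsilon)\ge\epsilon$ for every $\alpha\ge\frac12$.

Let $X_m$ be the subnormalized state of $R^nB'$ when Alice sends $m$. Then $\sum_mX_m=\rho^{\ox n}\ox\sigma_{B'}$, where $\sigma_{B'}$ is Bob's part of the shared state. Bob's channel followed by the reading of $y$ is a POVM. After adding an ancilla to $B'$, we may take it to be a projective measurement $\{e^m_y\}_y$. Thus $\epsilon=\sum_m\Tr X_m(1-\sum_yP_y\ox e^m_y)$.

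Put $\kappa=r-\log\lambda+2\varepsilon$ and $n'=\lceil30\kappa n/\log\lambda\rceil$. For $I_\infty(\W)\le r\le1.03\,I_\infty(\W)$ and large $s$, we have $1\le n'\le n$. Apply Proposition~\ref{prop:cover} to the first $n'$ sites, with $C=R^{n-n'}B'$ and with the projections $\sum_{a'}P_{a'}\ox e^m_{(a,a')}$, $a\in[K]^{n'}$. Since $\Tr\rho P_y\le(1+\varepsilon)/\lambda$, for large $n$ we have
\[
W\le M(1+\varepsilon)^n\lambda^{n'-n}\le2^{\kappa n}\lambda^{n'}\le\lambda^{31n'/30}.
\]
Hence $\epsilon\ge\frac1{144}(16s)^{-n'}$. If $\log\lambda\ge120$, this gives
\[
E^{(\alpha)}_{\rm rf}(\W,r)\le\frac{30\kappa}{\log\lambda}\Big(4+\frac{\log\lambda}5\Big)\le7\kappa\le7\big(r-I_\infty(\W)\big)+28\varepsilon.
\]
Taking $s$ large enough proves Eq.~\eqref{eq:counter}.
\end{IEEEproof}

\section{Strong Converse Exponent}\label{sec:sc}

For $\alpha<1$, the classical proof in~\cite{LLY} selects an auxiliary channel according to the type of the input. An entangled input has no type. We instead prove an operator inequality for one block, which covers all inputs at once, and then combine many blocks.

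\subsection{An Operator Inequality for One Block}

Let $V:A\to BE$ be a Stinespring isometry of $\W$. Fix a block length $\ell$, and put $V_\ell=V^{\ox\ell}$ and $k_\ell=\lceil2\ell\log|B|\rceil$. For $0\le k\le k_\ell$, let $\K_k$ be the set of contractions $U:A^\ell\to B^\ell E^\ell$ whose subchannel $\Tr_{E^\ell}U(\cdot)U^\dagger$ has $\gamma\le2^k$. This set is compact. It is convex, because the Choi operator is an operator convex function of $U$. It is also closed under multiplication by contractions on $A^\ell$ from the right and on $E^\ell$ from the left.

\begin{proposition}\label{prop:block}
There is $h_\ell$, bounded by a polynomial in $\ell$, with the following property. For every $u\in[0,1]$ there are $U_k\in\K_k$ such that the operators $O_k=V_\ell^\dagger U_k$ satisfy
\[
\sum_{k=0}^{k_\ell}2^{-uk}O_kO_k^\dagger\ge\frac1{h_\ell}\,2^{-u\ell I_\beta(\W)},\qquad\beta=\frac1{1+u}.
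\]
\end{proposition}
\begin{IEEEproof}
For $u=0$ take $U_{k_\ell}=V_\ell$. Let $u>0$ and $g=(\ell+1)^{|A|^2|B|^2}$. Define
\[
\Phi(\omega)=\sum_k2^{-uk/2}\max_{U\in\K_k}\operatorname{Re}\Tr\omega V_\ell^\dagger U.
\]
Each term is nonnegative. The function $\Phi$ is convex and invariant under permutations, so it has a symmetric minimizer $\omega$ among states. This state is a mixture of at most $g$ maximally mixed states on mutually orthogonal irreducible subspaces. One of them, $\omega_0=\Pi/\Tr\Pi$, has weight at least $1/g$. Replacing $U$ by $U\Pi$ shows that $\Phi(\omega)\ge\Phi(\omega_0)/g$.

Let $\rho=\W^{\ox\ell}[\omega_0]$. By Lemma~\ref{lem:prop}(i) and (iv), there is a symmetric state $\sigma$ on $B^\ell$ with $D_\beta(\rho\|\omega_0^T\ox\sigma)\le\ell I_\beta(\W)$. Decompose $\Pi^T\ox1$ into at most $g$ irreducible projections $\Pi_i$, each lying in an eigenspace of $1\ox\sigma$. Put
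\[
\tau_i=\Pi_i/\Tr\Pi_i,\qquad p_i=\Tr\rho\,\Pi_i,\qquad q_i=\Tr(\omega_0^T\ox\sigma)\Pi_i.
\]
Schur's lemma gives $\Pi_i\rho\,\Pi_i=p_i\tau_i$ and $\Tr_{B^\ell}\tau_i=\omega_0^T$. Also $q_i\tau_i\le\omega_0^T\ox\sigma$. Hence $(\Tr\Pi)\tau_i$ is the Choi operator of a subchannel $\V_i$ with
\[
\gamma(\V_i)\le\min\{1/q_i,2^{k_\ell}\},\qquad F(\rho,\V_i[\omega_0])=\sqrt{p_i}.
\]
By data processing, $\sum_ip_i^\beta q_i^{1-\beta}\ge2^{-(1-\beta)\ell I_\beta(\W)}$. So some $i$ has $p_iq_i^u\ge g^{-2}2^{-u\ell I_\beta(\W)}$. Let $k=\min\{\lceil-\log q_i\rceil,k_\ell\}$. Uhlmann's theorem, applied with a contraction from the environment of $\V_i$ to $E^\ell$, gives $U\in\K_k$ with $\Tr\omega_0V_\ell^\dagger U=\sqrt{p_i}$. Therefore
\[
\min_\omega\Phi(\omega)^2\ge\frac1{2g^4}\,2^{-u\ell I_\beta(\W)}.
\]

By the minimax theorem for bilinear functions, there are $U_k\in\K_k$ such that $\sum_k2^{-uk/2}\operatorname{Re}\langle\xi|O_k|\xi\rangle\ge\min\Phi$ for all unit vectors $\xi$. Since $\operatorname{Re}\langle\xi|O_k|\xi\rangle\le\|O_k^\dagger\xi\|$, Cauchy--Schwarz proves the claim with $h_\ell=2g^4(k_\ell+1)$.
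\end{IEEEproof}

\subsection{Achievability Bound}

Throughout, $M=\lceil2^{nr}\rceil$.

\emph{Case 1: $\alpha\in[\frac12,1)$.} Put $c=\alpha/(1-\alpha)\ge1$. The claimed exponent is
\[
E^\star=\sup_{0\le u\le1/c}cu\big(I_{1/(1+u)}(\W)-r\big).
\]
Let $n=m\ell$. Other lengths are handled by adding fewer than $\ell$ dummy channel uses. The function $\varphi(x)=\sqrt m\ln(1+e^{x/\sqrt m})$ satisfies $\varphi(x)\ge|x|^+$, $\varphi(0)\le\sqrt m$, $0\le\varphi'\le1$ and $\varphi''\le1/\sqrt m$.

For $\bk=(k_1,\dots,k_m)\in\{0,\dots,k_\ell\}^m$, let $x_j=\sum_{i\le j}(k_i-\ell r)$ be the excess cost of the first $j$ blocks. In block $j$, use the operators of Proposition~\ref{prop:block} for $u=\varphi'(x_{j-1})/c$, a value that depends only on $k_1,\dots,k_{j-1}$. Put $\Delta=k_\ell+\ell r$. Taylor's theorem gives
\[
\varphi(x_j)/c\le\varphi(x_{j-1})/c+u(k_j-\ell r)+\Delta^2/\sqrt m.
\]
Consequently,
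\[
\sum_{k_j}2^{-\varphi(x_j)/c}\,O_{k_j}O_{k_j}^\dagger\ge\frac1{h_\ell}\,2^{-\varphi(x_{j-1})/c-\ell E^\star/c-\Delta^2/\sqrt m}.
\]
Let $U_\bk$ and $O_\bk$ be the tensor products of the chosen operators over the blocks, and let $w_\bk=2^{-|x_m|^+/(2c)}$. Summing over $k_m,\dots,k_1$ in this order, we obtain
\[
Z:=\sum_\bk w_\bk^2\,O_\bk O_\bk^\dagger\ge\Theta:=h_\ell^{-m}\,2^{-nE^\star/c-(1+\Delta^2)\sqrt m}.
\]

Put $X_\bk=\sqrt\Theta\,w_\bk O_\bk^\dagger Z^{-1}$. These are contractions, since $\sum_\bk X_\bk^\dagger X_\bk=\Theta Z^{-1}\le1$. They satisfy
\begin{equation}\label{eq:resolve}
\sum_\bk w_\bk O_\bk X_\bk=\sqrt\Theta\cdot1.
\end{equation}
Let $\V_\bk$ be the subchannel defined by $U_\bk X_\bk$. It has $\gamma(\V_\bk)\le2^{nr+x_m}$. Apply Eq.~\eqref{eq:sub} to each $\V_\bk$, and mix the $L=(k_\ell+1)^m$ resulting simulations uniformly. This gives $\N\in\A(M)$ with
\[
\N\succeq\frac1{8L}\,2^{-|x_m|^+}\V_\bk\qquad\text{for every }\bk.
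\]

Now fix any input $\omega$. By Eq.~\eqref{eq:resolve} and Uhlmann's theorem, some $\bk$ has
\[
F\big(\W^{\ox n}[\omega],\V_\bk[\omega]\big)\ge|\Tr\omega\,O_\bk X_\bk|\ge\frac{\sqrt\Theta}{L\,w_\bk}.
\]
By Lemma~\ref{lem:prop}(ii), $D_\alpha\le cD_{1/2}$. So
\[
D_\alpha\big(\W^{\ox n}[\omega]\,\big\|\,\V_\bk[\omega]\big)\le-c\log\Theta+2c\log L-|x_m|^+.
\]
Passing from $\V_\bk$ to $\N$ adds at most $|x_m|^++\log L+3$, which cancels the last term. Hence
\[
D_\alpha(\W^{\ox n},\N)\le-c\log\Theta+(2c+1)\log L+3.
\]
Dividing by $n$ and letting $m\to\infty$ gives $E^{(\alpha)}_{\rm sc}(\W,r)\le E^\star+O(\frac{\log\ell}\ell)$. Finally let $\ell\to\infty$.

\emph{Case 2: $\alpha\in[1,\infty]$.} For $\alpha>1$ we prove that some $\N\in\A(M)$ satisfies
\begin{equation}\label{eq:log}
D_\alpha(\W^{\ox n},\N)\le n|I_\alpha(\W)-r|^++O(\log n).
\end{equation}
The case $\alpha=1$ then follows by letting $\alpha\searrow1$. For $\alpha=\infty$, apply Eq.~\eqref{eq:sub} to $\W^{\ox n}$.

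Let $1<\alpha<\infty$. Let $\zeta$ be the universal symmetric state on $A^n$ from Section~\ref{sec:pre}, and let $\rho=\W^{\ox n}[\zeta]$. Choose a symmetric $\sigma$ such that $\tau=\zeta^T\ox\sigma$ satisfies $D_\alpha(\rho\|\tau)\le nI_\alpha(\W)$. Let $\hat\rho$ be obtained from $\rho$ by pinching $R^n$ with the eigenspaces of $\zeta^T$ and $B^n$ with those of $\sigma$. Then $\hat\rho$ commutes with $\tau$ and has $R^n$-marginal $\zeta^T$. Moreover $\rho\le v\hat\rho$, where $v$ is bounded by a polynomial in $n$.

Put $\bar\rho=\min\{\hat\rho,2^{nr}\tau\}$. Its $R^n$-marginal is at most $\zeta^T$. So $\bar\rho=\V[\zeta]$ for a permutation-covariant subchannel $\V$ with $\gamma(\V)\le M$. Using commutativity and then data processing,
\[
Q_\alpha(\rho\|\bar\rho)\le v^\alpha Q_\alpha(\hat\rho\|\bar\rho)\le v^\alpha\big(1+2^{n(\alpha-1)(I_\alpha(\W)-r)}\big).
\]

For an arbitrary purified input, apply a random permutation to $A^n$ and record it in the reference. By covariance this does not change the value of $Q_\alpha$ between the outputs of $\W^{\ox n}$ and $\V$. The new input has a symmetric marginal on $A^n$, which is at most $g\zeta$ with $g=(n+1)^{|A|^2}$. It can therefore be prepared from the purification of $\zeta$, with heralded probability $1/g$, by acting on the reference alone~\cite{CKR}. Data processing gives
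\[
Q_\alpha\big(\W^{\ox n}[\omega]\,\big\|\,\V[\omega]\big)\le g\,Q_\alpha(\rho\|\bar\rho)\qquad\text{for all }\omega.
\]
Eq.~\eqref{eq:sub} with $x=0$ now yields Eq.~\eqref{eq:log}.

\subsection{Converse Bound}

The argument is the quantum version of the one in~\cite{LLY}. In a simulation with $M$ messages, let $X_m$ be the Choi operator of the map $A\to B'$ associated with message $m$. These operators sum to $1\ox\sigma_{B'}$. Hence $J_\N\le\sum_m1\ox\mathcal D_m(\sigma_{B'})$, which means $\gamma(\N)\le M$. So there is a state $\sigma$ with $\N[\omega]\le M\omega^T\ox\sigma$ for all $\omega$. It follows that
\[
D_\beta(\W,\N)\ge I_\beta(\W)-\log M\qquad\text{for all }\beta\in[\tfrac12,\infty].
\]
For $\frac12\le\alpha\le\beta\le1$ with $\alpha<1$, Lemma~\ref{lem:prop}(ii) gives
\[
D_\alpha(\W,\N)\ge\frac{\alpha(1-\beta)}{\beta(1-\alpha)}\big(I_\beta(\W)-\log M\big).
\]
Apply these bounds to $\W^{\ox n}$, and use additivity and $D_\alpha\ge0$. This completes the proof of Theorem~\ref{thm:sc}.

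\section{Conclusion and Discussion}\label{sec:con}

Two of the three theorems of~\cite{LLY}, on the simulation rate and on the strong converse exponent, hold for all quantum channels and all orders $\alpha\ge\frac12$. The third, on the reliability function, is false in this generality, already for measurements.

We have not determined the reliability function above the critical rate. In particular, let $\kappa^*$ be the infimum of all $\kappa$ such that every channel has infinite reliability function at rates above $\kappa I_\infty(\W)$. The classical value is $1$, and Theorem~\ref{thm:rf} shows only that $1.03\le\kappa^*\le2$. We do not know its value, nor whether the slope $7$ in Eq.~\eqref{eq:counter} can be lowered to $1$. For $\alpha>\frac12$ we have no exact formula for the reliability function at low rates either.

\appendices

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

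Below the claimed rate, Theorem~\ref{thm:sc} and Lemma~\ref{lem:prop}(v) give $E^{(\alpha)}_{\rm sc}>0$, so the error does not vanish. It remains to show exponential decay above that rate. For $\alpha=\infty$ this is Proposition~\ref{prop:one}(i). For $\alpha\le1$ it follows from the case $\alpha>1$ by letting $\alpha\searrow1$.

Let $1<\alpha<\infty$ and $r>I_\alpha(\W)$, and choose a finite $\beta>\alpha$ with $I_\beta(\W)<r$. We mix two simulations with $M=\lceil2^{nr}\rceil$ messages. Since $r>I(\W)$, the lower bound in Eq.~\eqref{eq:LY}, due to Li and Yao~\cite{LY}, provides $a>0$ and simulations $\N_1$ whose outputs are within $2^{-an}$ of the ideal ones in trace norm, for all inputs and all large $n$. Eq.~\eqref{eq:log} provides $\N_2$ with $D_\beta(\W^{\ox n},\N_2)=O(\log n)$. Define $\vartheta\in(0,1)$ by $1/\alpha=1-\vartheta+\vartheta/\beta$. Put $\eta=2^{-a(1-\vartheta)n/2}$ and $\N=(1-\eta)\N_1+\eta\N_2$.

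Fix an input, and let $\rho,\rho_1,\tau$ be the outputs of $\W^{\ox n},\N_1,\N$. We use the norms of Lemma~\ref{lem:prop}(iii). Since $\rho_1\le\tau/(1-\eta)$, we have $\|\rho_1\|_{p,\tau}\le1/(1-\eta)$ for all $p$. Since $\N\succeq\eta\N_2$, we have $\|\rho\|_{\beta,\tau}\le n^{O(1)}/\eta$. Therefore
\[
\|\rho\|_{\alpha,\tau}\le\|\rho_1\|_{\alpha,\tau}+\|\rho-\rho_1\|_1^{1-\vartheta}\|\rho-\rho_1\|_{\beta,\tau}^\vartheta\le1+n^{O(1)}\eta.
\]
As $D_\alpha(\rho\|\tau)=\frac\alpha{\alpha-1}\log\|\rho\|_{\alpha,\tau}$, the error is exponentially small, uniformly in the input.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:proj}}\label{app:proj}

We first work with free projections of trace $1/\lambda$. Let $P_y$ be a minimal projection in the group algebra of the $y$th factor of the free product of $K$ copies of $\mathbb Z_\lambda$, and let $\tr$ be the canonical trace. The derivation of Eq.~\eqref{eq:sum} applies to $H_y=\lambda P_y$, with $\mu=\lambda$ and $L=K$. It gives $\|S/s-1\|\le s^{-1}+2s^{-1/2}<\varepsilon$.

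The words $p_{y_1}\cdots p_{y_k}$ with $y_i\ne y_{i+1}$ are orthogonal, with squared norm $\nu^k$, where $\nu=\frac1\lambda(1-\frac1\lambda)$. This gives Eq.~\eqref{eq:Pb} with constant $1/\lambda$. It also gives $\tr(Sp_y)/\tr S=(1-\frac1\lambda)/K$.

Let $x$ be a linear combination of words that do not begin with $p_a$, the empty word included. Then $p_ax$ is orthogonal to $x$, so $|P_ax|_2^2=|x|_2^2/\lambda$. Split the sum in Eq.~\eqref{eq:Pc} into four parts, each of the form $P_ax$ with such an $x$. Below, $\|c\|^2$ is the sum of $|c_{yb}|^2$ over the part in question.
\begin{itemize}
\item If $y=b=a$, then $x=(1-\frac1\lambda)c_{aa}$, and $|x|_2^2\le\|c\|^2$.
\item If $y=a\ne b$, then $x=(1-\frac1\lambda)\sum_{b\ne a}c_{ab}(p_b+\frac1\lambda)$. So $|x|_2^2\le(\lambda^{-1}+K\lambda^{-2})\|c\|^2\le2\eta\|c\|^2$.
\item If $y=b\ne a$, then $x=(1-\frac1\lambda)\sum_{b\ne a}c_{bb}(p_b+\frac1\lambda)$, and the same bound holds.
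\item If $y\ne a$ and $y\ne b$, then $x=\sum c_{yb}(p_yp_b+p_y/\lambda)$. So $|x|_2^2\le(\lambda^{-2}+K\lambda^{-3})\|c\|^2\le2\eta^2\|c\|^2$.
\end{itemize}
Adding the four parts with Cauchy--Schwarz gives Eq.~\eqref{eq:Pc} with constant $8/\lambda$.

Now take independent Haar-random projections of rank $D/\lambda$ on $\mathbb C^D$. By the strong asymptotic freeness theorem of Collins and Male~\cite{CM}, almost surely, the normalized trace and the operator norm of every noncommutative polynomial in them converge, as $D\to\infty$, to the values in the free model. The lemma concerns one norm and finitely many traces. The right sides of Eqs.~\eqref{eq:Pb} and~\eqref{eq:Pc} are positive definite forms, and every inequality holds in the free model with room to spare. So the lemma holds for large $D$.\hfill$\blacksquare$

\section{Miscellaneous Lemmas}\label{app:misc}

\begin{lemma}\label{lem:prop}
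Let all orders lie in $[\frac12,\infty]$.
\begin{enumerate}[(i)]
\item \cite{Tom} $D_\alpha(\rho\|\tau)$ is nondecreasing in $\alpha$ and nonincreasing in $\tau$. It obeys data processing and $D_\alpha(\rho\|t\tau)=D_\alpha(\rho\|\tau)-\log t$. The function $Q_\alpha$ is nondecreasing in $\rho$. It is concave in $\tau$ for $\alpha<1$ and convex in $\tau$ for $\alpha>1$. Hence, for a symmetric input, the minimizer $\sigma$ in the definition of $I_\alpha(\W^{\ox n})$ can be taken symmetric.
\item If $\Tr\tau\le1$ and $\alpha\le\beta\le1$ with $\beta<1$, then $\frac{1-\alpha}\alpha D_\alpha(\rho\|\tau)\ge\frac{1-\beta}\beta D_\beta(\rho\|\tau)$.
\item \cite{Bei} For a state $\tau$ and $X$ supported on its support, let $\|X\|_{p,\tau}=\|\tau^{\frac{1-p}{2p}}X\tau^{\frac{1-p}{2p}}\|_p$. If $p_0,p_1\in[1,\infty]$ and $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}$ with $\vartheta\in(0,1)$, then $\|X\|_{p,\tau}\le\|X\|_{p_0,\tau}^{1-\vartheta}\|X\|_{p_1,\tau}^\vartheta$.
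\item $I_\alpha(\W^{\ox n})=nI_\alpha(\W)$. This is proved in~\cite{GW} for $\alpha>1$ and in~\cite{LX} for $\alpha\in[\frac12,1)$. The orders $1$ and $\infty$ follow by taking limits.
\item The function $\alpha\mapsto I_\alpha(\W)$ is nondecreasing, continuous at $1$~\cite{CMW,HT}, and right-continuous on $(1,\infty)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (ii), put $u=\frac{1-\alpha}\alpha$ and $u'=\frac{1-\beta}\beta$, and assume $u>u'$. Then $2^{-uD_\alpha(\rho\|\tau)}=\|\rho^{1/2}\tau^{u/2}\|_{2\alpha}^2$. H\"older's inequality gives
\[
\|\rho^{1/2}\tau^{u/2}\|_{2\alpha}\le\|\rho^{1/2}\tau^{u'/2}\|_{2\beta}\,\|\tau^{(u-u')/2}\|_{2/(u-u')},
\]
and the last factor is at most $1$.

For right-continuity in (v), fix an input $\omega$ with order-$\alpha$ minimizer $\sigma$. Put $\tau=\omega^T\ox((1-\delta)\sigma+\delta/|B|)$. Then $D_\alpha(\W[\omega]\|\tau)\le I_\alpha(\W)-\log(1-\delta)$ and $\|\W[\omega]\|_{\infty,\tau}\le|B|^2/\delta$, uniformly in $\omega$. Apply (iii) with $p_0=\alpha$ and $p_1=\infty$. Let $p\searrow\alpha$ and then $\delta\to0$.
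\end{IEEEproof}

\end{document}
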